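\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\opn}{\operatorname}
\newcommand{\mrm}{\mathrm}
\renewcommand{\k}{\Bbbk}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\c}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\mrm{R}\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Tel}{\opn{Tel}}
\newcommand{\Kos}{\opn{K}}
\newcommand{\HH}{\mrm{H}}
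\newcommand{\Lt}{\otimes^{\mrm{L}}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Derived and ordinary completion in Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaul proved that the derived Hochschild cohomology of an algebra $A$ over a ring $\k$, complete with respect to a finitely generated ideal $\a$, can be computed over the derived completion of $A\Lt_{\k}A$. We extend this theorem to arbitrary ideals, by completing along one finitely generated subideal at a time, and show that completing along the whole ideal at once fails. We then ask when the ordinary completion suffices for flat noetherian algebras. It does if $\k$ is quasi-excellent of dimension at most $2$, if $A/\a$ is artinian, or if $\a$ is principal. A single regular algebra over $\mathbb{Z}[x_1,x_2]$ shows that all three bounds are optimal, and solves in the negative a problem of Shaul on weak proregularity in tensor products. For $\k$ of finite type over a field, or reduced and of finite type over $\mathbb{Z}$, the ordinary completion always suffices if and only if $\dim \k\le 2$.
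\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Throughout, rings are commutative with $1$, DG-rings are commutative and non-positive, and adically complete modules are separated.

Let $\k\to A$ be a ring map, and suppose that $A$ is complete with respect to an ideal $\a$. The enveloping algebra $A\otimes_{\k}A$ is usually very large, and one would like to replace it by its completion $A\wh{\otimes}_{\k}A$ along $\a^e=\a\otimes_{\k}A+A\otimes_{\k}\a$. For an $A$-module $M$, restriction of scalars gives maps
\begin{equation}\label{eqn:rho}
\rho^n_M:\Ext^n_{A\wh{\otimes}_{\k}A}(A,M)\to\Ext^n_{A\otimes_{\k}A}(A,M).
\end{equation}
A question of Buchweitz and Flenner \cite{BF} on complete local rings amounts to asking whether these maps are bijective for complete $M$. Shaul \cite[Corollary 4.3]{Sh1} showed that they are when $A$ is flat and noetherian and $A/\a$ is essentially of finite type over $\k$. He later removed these hypotheses, at the price of deriving both the tensor product and the completion.

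\begin{thm*}[{\cite[Theorem 0.2]{Sh2}}]
Let $\k\to A$ be a ring map and $\a\subseteq A$ a finitely generated ideal. If $A$ and the $A$-module $M$ are $\a$-adically complete, then
$\Ext^n_{A\wh{\otimes}^{\mrm{L}}_{\k}A}(A,M)\cong\Ext^n_{A\Lt_{\k}A}(A,M)$ for all $n$.
\end{thm*}

This theorem has two limitations. The ideal must be finitely generated, and the completion must be derived even when $A$ is flat and noetherian. We address both.

Definition \ref{dfn:completion} extends Shaul's derived completion to arbitrary ideals, without changing it for finitely generated ones. With this definition we have:

\begin{thm}\label{thm:A}
Let $\k\to A$ be a ring map and let $\a\subseteq A$ be any ideal. Suppose that $A$ is $\a$-adically complete, or merely complete with respect to each finitely generated subideal of $\a$. Then for every derived $\a$-complete complex $M\in\mathsf{D}(A)$, in particular for every $\a$-adically complete module, restriction of scalars is an isomorphism
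\[
\RHom_{A\wh{\otimes}^{\mrm{L}}_{\k}A}(A,M)\xrightarrow{\simeq}\RHom_{A\Lt_{\k}A}(A,M)
\]
in $\mathsf{D}(A)$.
\end{thm}

The proof is short, but the choice of definition matters. If one completes a resolution along the whole ideal at once, the statement is false over $\mathbb{F}_p$ (Proposition \ref{prop:onestep}).

The second limitation is more delicate. The derived completion agrees with the ordinary one when $\a^e$ is weakly proregular. Shaul proved weak proregularity for flat noetherian algebras when $\k$ is absolutely flat, and when $A/\a$ is essentially of finite type \cite[Proposition 2.1, Theorem 2.6]{Sh1}. He left open whether it holds for all flat noetherian algebras \cite[Remark 2.7]{Sh1}. We prove it in three cases, none of which assumes that $A/\a$ is essentially of finite type.

\begin{thm}\label{thm:B}
Let $A$ be a flat noetherian $\k$-algebra, complete with respect to an ideal $\a$. Assume one of the following:
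\begin{enumerate}
\item $\k$ is quasi-excellent and $\dim\k\le 2$;
\item $A/\a$ is artinian;
\item $\a$ is principal.
\end{enumerate}
Then $\a^e$ is weakly proregular, and $\rho^n_M$ is bijective for all $n$ and all $\a$-adically complete $A$-modules $M$.
\end{thm}

Case (2) covers every flat map to a complete noetherian local ring, whatever the residue field. One would most like to drop (1)--(3) altogether. This is impossible, and none of the three numerical bounds can be raised.

\begin{thm}\label{thm:C}
Let $\k=\mathbb{Z}[x_1,x_2]$, or $\k=\mathbb{F}[w,x_1,x_2]$ for a field $\mathbb{F}$, and let $L$ be the fraction field of $\k$. There is a three-dimensional regular domain $A$, flat over $\k$ and complete with respect to an ideal $\a=(t_1,t_2)$, such that $A/\a$ is a principal ideal domain with fraction field $L$, and:
\begin{enumerate}
\item $\a^e$ is not weakly proregular;
\item $\Ext^2_{A\otimes_{\k}A}(A,L)$ has dimension $1$ over $L$, while $\Ext^2_{A\wh{\otimes}_{\k}A}(A,L)$ has infinite dimension;
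\item $\rho^n_A$ is not bijective for some $n$.
\end{enumerate}
\end{thm}

For the base rings of algebraic and arithmetic geometry this leads to a complete answer.

\begin{thm}\label{thm:D}
Let $\k$ be of finite type over a field, or reduced and of finite type over $\mathbb{Z}$. The following are equivalent:
\begin{enumerate}
\item $\dim\k\le2$.
\item For every flat noetherian $\k$-algebra $A$ and every ideal $\a\subseteq A$, the ideal $\a^e$ is weakly proregular.
\item For every flat noetherian $\k$-algebra $A$, complete with respect to an ideal $\a$, the maps $\rho^n_M$ are bijective for all $n$ and all $\a$-adically complete $M$.
\end{enumerate}
\end{thm}

We do not obtain such a classification for all excellent base rings. For instance, we do not know whether (2) and (3) hold for $\k=\mathbb{F}[[w,x_1,x_2]]$.

Section 1 collects preliminaries. Section 2 treats arbitrary ideals and proves Theorem \ref{thm:A}. Section 3 proves Theorem \ref{thm:B}. Section 4 constructs the ring of Theorem \ref{thm:C} and computes its Koszul homology. Section 5 applies this computation to Hochschild cohomology, and proves Theorems \ref{thm:C} and \ref{thm:D}.

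\subsection*{}
Several ingredients come from earlier work. Definition \ref{dfn:completion} is the colimit of \cite[Section 3]{Sh2}, taken over a larger set of ideals, and the change of rings in Lemma \ref{lem:restrict} is the mechanism behind \cite[Section 6]{Sh2}. A different derived completion along arbitrary ideals, the Adams completion, is studied in \cite{Ca,Bh,BBST}; see Remark \ref{rem:adams}. It is classical that the completion along an infinitely generated ideal need not be complete; see \cite{Ye}. Proposition \ref{prop:onestep} produces a similar phenomenon starting from a complete ring. The gap between derived and ordinary completion in the absence of weak proregularity is analysed in \cite{Po}. Case (1) of Theorem \ref{thm:B} uses a theorem of Kimura \cite{Ki} on cohomology annihilators, which builds on \cite{IT,DLT}. Finally, building noetherian rings by intersecting a field with complete local rings is an old technique, surveyed in \cite{HRW}. The additional feature of our example is ramification that grows without bound along a Zariski dense sequence of points.

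\section{Preliminaries}

We write $\HH_q=\HH^{-q}$. Our conventions on DG-rings are those of \cite{Sh2}.

\subsection{Weak proregularity}
An inverse system of modules over a directed set is \emph{pro-zero} if each term receives a zero transition map. Such systems are closed under subobjects, quotients and extensions. For a finite sequence $\mathbf{a}$ in a ring $R$, let $\mathbf{a}^n$ be the sequence of its $n$-th powers. The Koszul complexes $\Kos(R;\mathbf{a}^n)$ form a tower, and $\mathbf{a}$ is \emph{weakly proregular} if the tower $\HH_q(\Kos(R;\mathbf{a}^n))$ is pro-zero for every $q>0$. This depends only on the ideal $(\mathbf{a})$, and it always holds when $R$ is noetherian \cite{Sc,PSY}.

\subsection{Derived complete DG-modules}\label{sec:complete}
Let $Q$ be a DG-ring, let $\mathbf{b}$ be a finite sequence in $Q^0$, and put $\b=(\mathbf{b})$. For a DG-module $X$ set
\[
\Lambda_{\b}(X)=\varprojlim X/\b^nX,\qquad \Delta_{\mathbf{b}}(X)=\Hom_{Q^0}(\Tel(Q^0;\mathbf{b}),X),
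\]
where $\Tel$ is the telescope complex of \cite[Section 5]{PSY}. There are natural maps $X\to\Delta_{\mathbf{b}}(X)\to\Lambda_{\b}(X)$. We call $X$ \emph{$\mathbf{b}$-complete} if the first one is a quasi-isomorphism. If $\a$ is any ideal of a ring $A$, a complex over $A$ is \emph{derived $\a$-complete} if it is $\mathbf{a}$-complete for all finite sequences $\mathbf{a}$ in $\a$. We use four known facts.

\begin{enumerate}
\item[(F1)] If $\mathbf{b}$ is weakly proregular and $X$ is K-flat over $Q^0$, then $\Delta_{\mathbf{b}}(X)\to\Lambda_{\b}(X)$ is a quasi-isomorphism \cite[Corollary 5.23]{PSY}.
\item[(F2)] If $M$ is $\mathbf{b}$-complete, then $\RHom_Q(\Delta_{\mathbf{b}}(Q),M)\to M$ is an isomorphism. Indeed, the cone $Z$ of $Q\to\Delta_{\mathbf{b}}(Q)$ becomes acyclic after tensoring with the telescope, by \cite[Lemma 7.6]{PSY} applied over a polynomial ring over $\mathbb{Z}$ on the entries of $\mathbf{b}$. By adjunction, $\RHom_Q(Z,\Delta_{\mathbf{b}}(M))=0$.
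\item[(F3)] A module over a ring is $\b$-adically complete if and only if it is $\mathbf{b}$-complete and $\b$-adically separated. The $\mathbf{b}$-complete modules are closed under products and kernels \cite[Tag 091N]{St}.
\item[(F4)] For a ring $R$ one has $\Delta_{\mathbf{b}}(R)\cong\mrm{R}\varprojlim\Kos(R;\mathbf{b}^n)$ \cite[Tag 091N]{St}. Hence $\Delta_{\mathbf{b}}(R)$ has no homology in negative degrees, and there is an exact sequence
\[
0\to{\varprojlim}^1\,\HH_1(\Kos(R;\mathbf{b}^n))\to\HH_0(\Delta_{\mathbf{b}}(R))\to\Lambda_{\b}(R)\to0 .
\]
\end{enumerate}

By (F3), a limit of modules, each killed by a power of $\b$, is $\b$-adically complete. So for any ideal $\a$, the $\a$-adic completion of a module is complete with respect to every finitely generated subideal of $\a$, and is derived $\a$-complete.

\subsection{Restriction of scalars}

\begin{lem}\label{lem:restrict}
Let $Q\to T$ be a map of DG-rings and let $M\in\mathsf{D}(T)$. If the evaluation map $\RHom_Q(T,M)\to M$ is an isomorphism, then so is $\RHom_T(N,M)\to\RHom_Q(N,M)$ for every $N\in\mathsf{D}(T)$.
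\end{lem}
\begin{proof}
The $T$-linear unit $M\to\RHom_Q(T,M)$ is a section of the evaluation map, so it is an isomorphism. Apply $\RHom_T(N,-)$ to it and use adjunction.
\end{proof}

\section{Derived completion along an arbitrary ideal}

\begin{dfn}\label{dfn:completion}
Let $B$ be a DG-ring and $\bar{\b}\subseteq\HH^0(B)$ any ideal. Choose a surjective quasi-isomorphism $Q\to B$ with $Q$ semi-free over $\mathbb{Z}$. Let $\mathcal{F}$ be the directed set of finitely generated ideals of $Q^0$ whose image in $\HH^0(B)$ is contained in $\bar{\b}$. Set
\[
\mrm{L}\Lambda(B,\bar{\b})=\varinjlim_{\c\in\mathcal{F}}\Lambda_{\c}(Q).
\]
For a $\k$-algebra $A$ and an ideal $\a\subseteq A$, set $A\wh{\otimes}^{\mrm{L}}_{\k}A=\mrm{L}\Lambda(A\Lt_{\k}A,\a^e)$.
\end{dfn}

If $\bar{\b}$ is finitely generated, the ideals mapping onto it are cofinal in $\mathcal{F}$, and we recover exactly the derived completion of \cite[Theorem 4.8]{Sh2}. In general we get the filtered colimit of these completions of $Q$ along the finitely generated subideals of $\bar{\b}$. Any two choices of $Q$ are related by a quasi-isomorphism over $B$. It induces a quasi-isomorphism on each term of this colimit \cite[Lemma 4.6]{Sh2}, and hence on the colimit.

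\begin{thm}\label{thm:general}
In the situation of Definition \ref{dfn:completion}, let $T=\mrm{L}\Lambda(B,\bar{\b})$ and $M,N\in\mathsf{D}(T)$. Suppose that $M$ is $\mathbf{c}$-complete whenever $(\mathbf{c})\in\mathcal{F}$. Then $\RHom_T(N,M)\to\RHom_Q(N,M)$ is an isomorphism.
\end{thm}
\begin{proof}
For $\c\in\mathcal{F}$, let $Z_{\c}$ be the cone of $Q\to\Lambda_{\c}(Q)$. The ideal $\c$ is weakly proregular and $Q$ is K-flat over $Q^0$ \cite[Proposition 4.1, Lemma 4.2]{Sh2}. Hence $\RHom_Q(Z_{\c},M)=0$ by (F1) and (F2).

The cone of $Q\to T$ is $Z=\varinjlim Z_{\c}$. As the colimit is filtered, $Z$ is quasi-isomorphic to the direct sum totalization of the bar complex
\[
\cdots\to\bigoplus_{\c_0\subseteq\c_1}Z_{\c_0}\to\bigoplus_{\c_0}Z_{\c_0}.
\]
So $Z$ lies in the localizing subcategory generated by the $Z_{\c}$, and $\RHom_Q(Z,M)=0$. Now apply Lemma \ref{lem:restrict}.
\end{proof}

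\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $Q$ be a semi-free resolution of $A\Lt_{\k}A$, with multiplication map $\mu:Q\to A$. For $\c\in\mathcal{F}$, the ideal $\mu(\c)A$ is a finitely generated subideal of $\a$, so $A$ is complete with respect to it. Hence $\mu$ induces maps $\Lambda_{\c}(Q)\to A$. They are compatible as $\c$ varies, and give a factorization $Q\to A\wh{\otimes}^{\mrm{L}}_{\k}A\to A$. Since the telescope complex commutes with base change, $M$ is $\mathbf{c}$-complete whenever $(\mathbf{c})\in\mathcal{F}$. Theorem \ref{thm:general} applies with $N=A$.
\end{proof}

For example, the theorem applies to the completion $A$ of $\k[y_1,y_2,\dots]$ along the ideal of the variables, with $\a=(y_1,y_2,\dots)A$ and $M=A$.

The more obvious definition would be $\varprojlim Q/\c^nQ$, for an ideal $\c\subseteq Q^0$ mapping onto $\a^e$. This DG-ring surjects onto $A\wh{\otimes}_{\k}A$, and that alone rules it out.

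\begin{prop}\label{prop:onestep}
There is an algebra $A$ over $\k=\mathbb{F}_p$, complete with respect to an ideal $\a$, and an augmentation $A\to A/\a\to\k$, with the following property. Let $Q\to A\otimes_{\k}A$ be a quasi-isomorphism of DG-rings, and let $Q\to T\to A\wh{\otimes}_{\k}A$ be a factorization of the natural map in which the second arrow is surjective. Then $\Ext^1_T(A,\k)\to\Ext^1_Q(A,\k)$ is not injective.
\end{prop}
\begin{proof}
Consider monomials in $y_1,y_2,\dots$ with non-negative exponents in $\mathbb{Z}[1/p]$. Let $P$ be the ring of formal $\k$-linear combinations of these in which, for each $r$, only finitely many monomials of degree $<r$ occur. Let $P_{\ge r}$ be the ideal of series supported in degrees $\ge r$, let $\b=P_{\ge1}$, and let $\m$ be the ideal of series without constant term. Every element of $P_{\ge p^e}$ is the $p^e$-th power of an element of $\b$. So $\b^{p^e}=P_{\ge p^e}$, and $P$ is $\b$-adically complete.

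Let $W$ be a $\k$-vector space with basis $w_1,w_2,\dots$, viewed as a $P$-module with $\m W=0$. The square-zero extension $A=P\oplus W$ is complete with respect to $\a=\b A=\b$. Put $R=A\otimes_{\k}A$ and $\wh{R}=A\wh{\otimes}_{\k}A$. Completing the surjection $R\to (A/W)\otimes_{\k}(A/\m)=P\oplus(P\otimes_{\k} W)$ gives a surjection
\[
\wh{R}\to P\oplus\wh{W},\qquad \wh{W}=\Big\{\sum u_nw_n : u_n\in P,\ u_n\to0\Big\}.
\]

We claim that $z=\sum y_n^nw_n$ does not lie in $\m\wh{W}+W$. Otherwise there are $f_1,\dots,f_r\in\m$ with $y_n^n\in(f_1,\dots,f_r)$ for all large $n$. Choose a set $\Sigma$ of $r+1$ such indices and set the other variables to zero. Truncate the $r+1$ resulting relations in degree $N=1+\sum_{n\in\Sigma}n$. For a suitable $e$ they then take place in the polynomial ring $O=\k[y_n^{1/p^e}:n\in\Sigma]$. Let $\n\subseteq O$ be the ideal of the variables, and let $\c=(y_n^n:n\in\Sigma)$. Every monomial of degree $\ge N$ lies in $\n\c$. Thus $\c\subseteq(f'_1,\dots,f'_r)+\n\c$, where $f'_l\in\n$ is the truncation of $f_l$. By Nakayama's lemma, $f'_1,\dots,f'_r$ generate an $\n$-primary ideal of $O_{\n}$. This is impossible, as $\dim O_{\n}=r+1$.

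Choose a linear form $\lambda$ on $\wh{W}$ that kills $\m\wh{W}+W$ but not $z$. Then $(u,v)\mapsto\lambda(v)$ induces a nonzero derivation $\partial:\wh{R}\to\k$ that vanishes on the image of $R$. Since $R\to A$ is onto, $\partial$ restricts to a nonzero $\wh{R}$-linear map on $\ker(\wh{R}\to A)$. For $S=Q$ and $S=T$ there is a natural isomorphism
\[
\Ext^1_S(A,\k)\cong\Hom_{\HH^0(S)}\big(\ker(\HH^0(S)\to A),\k\big).
\]
So $\partial$ defines a nonzero class over $T$ whose restriction to $Q$ is zero.
\end{proof}

\begin{rem}\label{rem:adams}
The Adams completion of $R$ along $I=\a^e$ is the homotopy limit of the cones of the maps $I\Lt_R\cdots\Lt_RI\to R$. Its $\HH^0$ surjects onto $\varprojlim R/I^n$, so the last step of the proof applies to it as well.
\end{rem}

\section{Weak proregularity in tensor products}

In this section we prove the following result, which allows two different algebras.

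\begin{thm}\label{thm:wpr}
Let $A$ and $B$ be noetherian $\k$-algebras, with $A$ flat, and let $\a\subseteq A$ and $\b\subseteq B$ be ideals. Then $\a\otimes_{\k}B+A\otimes_{\k}\b$ is weakly proregular in each of these cases:
\begin{enumerate}
\item $\k$ is quasi-excellent and $\dim\k\le2$;
\item $B/\b$ is artinian;
\item $\a$ is principal.
\end{enumerate}
\end{thm}

Fix a generating sequence $\mathbf{a}$ of $\a$, of length one in case (3). Put $K_n=\Kos(A;\mathbf{a}^n)$, a complex of flat $\k$-modules. Call a $\k$-module $N$ \emph{good} if the tower $\HH_q(K_n\otimes_{\k}N)$ is pro-zero for all $q>0$. An extension of good modules is good.

\begin{lem}\label{lem:good}
Let $\q\subseteq\k$ be a prime ideal and $N$ a $\k/\q$-module. For every $q$, the map of towers
\[
\HH_q(K_n\otimes_{\k}N)\to\Tor^{\k/\q}_q\big(A/(\q,\mathbf{a}^n),N\big)
\]
has pro-zero kernel and cokernel. In particular, every field over $\k$ is good.
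\end{lem}
\begin{proof}
The complex $K_n/\q K_n$ consists of flat $\k/\q$-modules, and is a Koszul complex over the noetherian ring $A/\q A$. In the spectral sequence
\[
\Tor^{\k/\q}_p(\HH_r(K_n/\q K_n),N)\Rightarrow\HH_{p+r}(K_n\otimes_{\k}N)
\]
the rows $r>0$ are therefore pro-zero. The last assertion follows because a field is flat over any subring.
\end{proof}

\begin{lem}\label{lem:reduce}
If $B/\p$ is good for every prime $\p\supseteq\b$, then $\a\otimes_{\k}B+A\otimes_{\k}\b$ is weakly proregular.
\end{lem}
\begin{proof}
Let $\mathbf{b}$ generate $\b$, and put $K'_m=\Kos(B;\mathbf{b}^m)$. There is a spectral sequence of inverse systems indexed by $(n,m)\in\mathbb{N}^2$:
\[
\HH_p(K_n\otimes_{\k}\HH_r(K'_m))\Rightarrow\HH_{p+r}(K_n\otimes_{\k}K'_m).
\]
The terms with $r>0$ die upon increasing $m$, because $B$ is noetherian. The module $\HH_0(K'_m)$ has a finite filtration with quotients $B/\p$, where $\p\supseteq\b$, so it is good. Thus the terms with $r=0$ and $p>0$ die upon increasing $n$. The abutment is therefore pro-zero in positive degrees, and the diagonal is cofinal in $\mathbb{N}^2$.
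\end{proof}

Kimura \cite[Corollary 2.6]{Ki} proved that if $S$ is a quasi-excellent local ring of dimension $d$, then the common annihilator of the modules $\Ext^{d+1}_S(X,Y)$, for finitely generated $X$ and $Y$, defines the singular locus of $S$. We need the following consequence.

\begin{lem}\label{lem:annihilator}
Let $S$ be a quasi-excellent domain of dimension $d\le2$. There is a nonzero $g\in S$ that kills $\Tor^S_q(X,Y)$ for all $q\ge3$ and all $S$-modules $X,Y$.
\end{lem}
\begin{proof}
By dimension shifting it is enough to treat $q=3$. If $S$ is local, Kimura's theorem gives a nonzero $g$ killing $\Ext^{d+1}_S$ on finitely generated modules. Multiplication by $g$ on a $d$-th syzygy of a finitely generated module $X$ then factors through a free module. So $g$ kills $\Tor_3^S(X,-)$, and the case of arbitrary $X$ follows by taking filtered colimits.

If $S$ is normal, its singular locus is a finite set of maximal ideals. Take an element for each of these localizations, clear denominators, and multiply. At the other maximal ideals $\Tor_3$ vanishes.

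In general the normalization $S'$ is finite over $S$. By the normal case there is a nonzero $c\in S$ that kills $\Tor_3^{S'}$ and satisfies $cS'\subseteq S$. Multiplication by $c$ on $S'$ factors through $S$, so $c$ kills $\Tor^S_r(-,S')$ for $r>0$. Multiplication by $c$ on $S$ factors through $S'$, so multiplication by $c$ on $\Tor^S_3(X,Y)$ factors through
\[
\HH_3\big((X\Lt_SS')\Lt_{S'}(Y\Lt_SS')\big).
\]
By the K\"unneth spectral sequence, this module has a filtration with four quotients, each killed by $c$. We may take $g=c^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wpr}]
By Lemma \ref{lem:reduce} we must show that $C=B/\p$ is good for every prime $\p\supseteq\b$. In case (2), $C$ is a field, and Lemma \ref{lem:good} applies. In case (3) only $\HH_1$ occurs. Since $A$ is flat, $\HH_1(K_n\otimes_{\k}C)$ embeds in $\HH_1(K_n\otimes_{\k}\opn{Frac}C)$, which is pro-zero.

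Consider case (1). By noetherian induction we may assume that $C/fC$ is good for all nonzero $f\in C$. Let $\q=\ker(\k\to C)$. Replacing $\k$ and $A$ by $\k/\q$ and $A/\q A$, we may assume that $\k\subseteq C$. Fix $q>0$ and put
\[
U_n=\HH_q(K_n\otimes_{\k}C),\qquad W_n=\Tor^{\k}_q(A/(\mathbf{a}^n),C).
\]

We claim that each $W_n$ is killed by a nonzero element of $\k$. The $\k$-torsion submodule of $A/(\mathbf{a}^n)$ is a finitely generated $A$-module, so it is killed by some nonzero $h\in\k$. Let $X$ be the torsion-free quotient and $\kappa=\opn{Frac}\k$. Shifting dimension twice gives
\[
\Tor^{\k}_q(X,C)\cong\Tor^{\k}_{q+2}\big((X\otimes_{\k}\kappa)/X,\ (C\otimes_{\k}\kappa)/C\big).
\]
This is killed by the element $g$ of Lemma \ref{lem:annihilator}. Hence $gh$ kills $W_n$.

Now fix $n$. By Lemma \ref{lem:good} there is an $m\ge n$ such that $U_m\to U_n$ vanishes on $\ker(U_m\to W_m)$. Choose a nonzero $f\in\k$ killing $W_m$. Then $U_m\to U_n$ vanishes on $fU_m$. The tower $U_l/fU_l$ embeds in $\HH_q(K_l\otimes_{\k}C/fC)$, so it is pro-zero. Hence some $U_l$ maps into $fU_m$, and $U_l\to U_n$ is zero.
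\end{proof}

\begin{cor}\label{cor:ordinary}
Let $A$ be a $\k$-algebra, complete with respect to a finitely generated ideal $\a$. If $\a^e$ is weakly proregular, then $\rho^n_M$ is bijective for all $n$ and all $\a$-adically complete $M$. In particular, Theorem \ref{thm:B} holds.
\end{cor}
\begin{proof}
The first assertion is Shaul's \cite[Section 4]{Sh1}. It follows from (F1)--(F3) and Lemma \ref{lem:restrict}, applied to $A\otimes_{\k}A\to A\wh{\otimes}_{\k}A$. For the second, take $B=A$ and $\b=\a$ in Theorem \ref{thm:wpr}.
\end{proof}

\section{A regular algebra with unbounded ramification}\label{sec:example}

Let $V=\mathbb{Z}$ or $V=\mathbb{F}[w]$, and let $\k=V[x_1,x_2]$. Denote by $F$ and $L$ the fraction fields of $V$ and $\k$. Given primes $\pi_i\in V$, we write $V_i$ for the $\pi_i$-adic completion of $V$, $F_i$ for its fraction field, and $E_i=F_i/V_i$.

\subsection{The construction}

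\begin{lem}\label{lem:points}
There are pairwise non-associate primes $\pi_1,\pi_2,\ldots$ of $V$ and points $\xi_i=(\xi_{i1},\xi_{i2})\in V_i^2$ such that, for every nonzero $f\in\k$, the value $f(\xi_i)$ is nonzero for all $i$ and is a unit of $V_i$ for all but finitely many $i$.
\end{lem}
\begin{proof}
Suppose that $V$ is countable, and list the nonzero elements $f_1,f_2,\dots$ of $\k$. At stage $i$, choose $\eta\in V^2$ with $(f_1\cdots f_i)(\eta)\ne0$, and a new prime $\pi_i$ not dividing this value. Since $V_i$ is uncountable, there is a point $\xi_i\equiv\eta\pmod{\pi_i}$ whose coordinates are algebraically independent over $V$.

If $\mathbb{F}$ is uncountable, do this over a countably infinite subfield $\mathbb{F}_0$, choosing the $\pi_i$ linear. A nonzero $f\in\k$ can be written as $\sum c_\alpha f_\alpha$, with nonzero $f_\alpha\in\mathbb{F}_0[w,x_1,x_2]$ and with $c_\alpha\in\mathbb{F}$ linearly independent over $\mathbb{F}_0$. Both properties follow by comparing coefficients in $\mathbb{F}[[\pi_i]]$.
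\end{proof}

Evaluation at $\xi_i$ embeds $L$ in $F_i$. Put
\[
D=\{f\in L: f(\xi_i)\in V_i\text{ for all }i\}.
\]
By Lemma \ref{lem:points}, every nonzero element of $L$ is a unit of $D$ times a finite product of integer powers of the $\pi_i$. So $D$ is a principal ideal domain whose primes are the $\pi_i$, and
\begin{equation}\label{eqn:D}
D\otimes_VF=L,\qquad D/\pi_i^rD=V_i/\pi_i^rV_i .
\end{equation}

For each $i\ge1$ there is a continuous $V[t_1,t_2]$-algebra map
\[
\phi_i:L[[t_1,t_2]]\to F_i[[t_1,t_2]],\qquad x_j\mapsto\xi_{ij}+t_j^{\,i}\quad(j=1,2).
\]
It is well defined because a nonzero $f\in\k$ is sent to a series with nonzero constant term $f(\xi_i)$. Define
\[
A=\{f\in L[[t_1,t_2]]:\phi_i(f)\in V_i[[t_1,t_2]]\text{ for all }i\}.
\]
This ring contains $\k[t_1,t_2]$. Put $\a=(t_1,t_2)A$ and $A_n=A/(t_1^n,t_2^n)$.

\begin{prop}\label{prop:ring}
The ring $A$ is a three-dimensional regular domain, $\a$-adically complete and flat over $\k$. The sequence $t_1,t_2$ is regular, and $A/\a=D$. For all $i,n,r$, the map $\phi_i$ induces an isomorphism
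\begin{equation}\label{eqn:local}
A_n/\pi_i^rA_n\cong(V_i/\pi_i^rV_i)[t_1,t_2]/(t_1^n,t_2^n).
\end{equation}
\end{prop}
\begin{proof}
Filter $A$ by the order of vanishing in $t_1,t_2$. It is complete for this filtration, being closed in $L[[t_1,t_2]]$. The leading form of $\phi_i(f)$ is the leading form of $f$ evaluated at $\xi_i$, so $\opn{gr}A\subseteq D[t_1,t_2]$.

To prove equality, it is enough to lift each $d\in D$ to a series $d+f_1+f_2+\cdots\in A$, where $f_n\in F[t_1,t_2]$ is a form of degree $n$. Suppose that $f=d+f_1+\dots+f_{n-1}$ has been chosen so that every $\phi_i(f)$ has coefficients in $V_i$ in degrees $<n$. Let $g_i$ be the part of $\phi_i(f)$ of degree $n$. For $i>n$ we have $g_i=0$, since $\phi_i(d)\equiv d(\xi_i)$ modulo $(t_1,t_2)^i$. By the Chinese remainder theorem there is a form $f_n$ over $F$ with $f_n+g_i\in V_i[t_1,t_2]$ for all $i$. As $\phi_i(f_n)=f_n$, the induction continues.

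Thus $\opn{gr}A=D[t_1,t_2]$. By completeness, $A$ is noetherian, the filtration is the $\a$-adic one, $t_1,t_2$ is a regular sequence, and $A/\a=D$. Consequently $A_n$ has a finite filtration whose quotients are copies of $D$, indexed by the monomials $t_1^at_2^b$ with $a,b<n$. These quotients are flat over $V$, so (\ref{eqn:local}) follows from (\ref{eqn:D}).

Since $\a$ lies in the Jacobson radical, the maximal ideals of $A$ are the ideals $\m_i=(\pi_i,t_1,t_2)$. By (\ref{eqn:local}), the completion of $A$ at $\m_i$ is $V_i[[t_1,t_2]]$. Hence $A$ is regular of dimension three. The completion of $\k$ at $\m_i\cap\k$ is $V_i[[x_1-\xi_{i1},x_2-\xi_{i2}]]$, which $\phi_i$ identifies with $V_i[[t_1^i,t_2^i]]$. The ring $V_i[[t_1,t_2]]$ is free over this subring, so $A$ is flat over $\k$.
\end{proof}

\subsection{Koszul homology of the enveloping algebra}

Let $R=A\otimes_{\k}A$. Write $t_j$ for $t_j\otimes1$ and $s_j$ for $1\otimes t_j$, and put
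\[
U_n=\HH_1\big(\Kos(R;t_1^n,t_2^n,s_1^n,s_2^n)\big).
\]
We view $E_i$ as an $R$-module through $R\to A\to D\to V_i$.

\begin{prop}\label{prop:tower}
The tower of $R$-modules $U_n$ surjects onto the tower $G_n=\bigoplus_{i\ge n}E_i$, whose transition maps are the inclusions.
\end{prop}
\begin{proof}
The complex $\Kos(A;t_1^n,t_2^n)$ is a $\k$-flat resolution of $A_n$, so $U_n=\Tor_1^{\k}(A_n,A_n)$. Put $N_n=A_n\otimes_VA_n$ and $\delta_j=x_j\otimes1-1\otimes x_j$. The Koszul complex on $\delta=(\delta_1,\delta_2)$ resolves $\k$ over $\k\otimes_V\k$, and $A_n$ is flat over $V$. Hence $\Tor^{\k}_q(A_n,A_n)$ is the Koszul homology $\HH_q(\delta;N_n)$, compatibly with the transition maps and with the action of $A\otimes_VA$.

By (\ref{eqn:D}), $A_n\otimes_VF$ is an $L$-vector space, so it is flat over $\k$. Therefore $\HH_q(\delta;N_n\otimes_VF)=0$ for $q>0$. The exact sequence
\[
0\to N_n\to N_n\otimes_VF\to N_n\otimes_V(F/V)\to0
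\]
now identifies $U_n$ with $\HH_2(\delta;N_n\otimes_V(F/V))$. This is the submodule of $N_n\otimes_V(F/V)$ killed by $\delta_1$ and $\delta_2$.

A prime of $V$ not associate to any $\pi_i$ is a unit in $D$, hence in $A$. So (\ref{eqn:local}) gives
\[
N_n\otimes_V(F/V)=\bigoplus_i E_i[t_1,t_2,s_1,s_2]/(t_1^n,t_2^n,s_1^n,s_2^n).
\]
On the $i$-th summand, $a\otimes b$ acts as $\phi_i(a)(t)\,\phi_i(b)(s)$. In particular $\delta_j$ acts as $t_j^i-s_j^i$. The transition maps are the reductions. Taking constant terms therefore defines an $R$-linear map $U_n\to\bigoplus_iE_i$, compatible as $n$ varies.

If $i\ge n$, both $\delta_j$ act as zero on the $i$-th summand, so the image contains $E_i$. If $i<n$, the coefficient of $t_1^i$ in $\delta_1u$ is the constant term of $u$, so this term vanishes whenever $\delta_1u=0$. The image is thus $G_n$.
\end{proof}

The tower $G_n$ is not pro-zero, so $\a^e$ is not weakly proregular. This solves the problem of \cite[Remark 2.7]{Sh1} in the negative.

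\section{Applications}

\subsection{An obstruction in degree two}

Failure of weak proregularity does not by itself contradict the bijectivity of (\ref{eqn:rho}), because Hochschild cohomology only sees the diagonal. The next result identifies the part of the failure that is seen in degree two.

\begin{prop}\label{prop:obstruction}
Let $A$ be any $\k$-algebra, complete with respect to a finitely generated ideal $\a$. Put $R=A\otimes_{\k}A$, let $\mathbf{c}$ generate $\a^e$, and set $\Theta={\varprojlim}^1\,\HH_1(\Kos(R;\mathbf{c}^n))$. For every $A/\a$-module $M$ there is an $A$-linear isomorphism
\[
\ker\rho^2_M\cong\Hom_R(\Theta,M).
\]
\end{prop}
\begin{proof}
Write $\wh{R}=A\wh{\otimes}_{\k}A$. By (F4), the fibre of $\Delta_{\mathbf{c}}(R)\to\wh{R}$ has $\HH_0=\Theta$ and no homology in negative degrees. By (F2), $\RHom_R(\Delta_{\mathbf{c}}(R),M)\cong M$. We obtain an exact sequence
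\[
0\to\Hom_R(\wh{R},M)\to M\to\Hom_R(\Theta,M)\to\Ext^1_R(\wh{R},M)\to0 .
\]
The evaluation map on the left is onto, because $M$ is an $\wh{R}$-module. Hence $\Hom_R(\wh{R},M)=M$ and $\Ext^1_R(\wh{R},M)\cong\Hom_R(\Theta,M)$.

The $\wh{R}$-module $\Ext^1_R(\wh{R},M)$ is killed by the kernel of $R\to A/\a$. Since $\wh{R}/\a^e\wh{R}=R/\a^e$, the action of $\wh{R}$ on it factors through $A/\a$. The spectral sequence $\Ext^p_{\wh{R}}(A,\Ext^q_R(\wh{R},M))\Rightarrow\Ext_R^{p+q}(A,M)$ therefore yields an exact sequence
\[
\Ext^1_{\wh{R}}(A,M)\xrightarrow{\rho^1_M}\Ext^1_R(A,M)\to\Hom_R(\Theta,M)\to\ker\rho^2_M\to0.
\]

It remains to show that $\rho^1_M$ is onto. Let $\mu:R\to A$ be the multiplication, so that $\Ext^1_R(A,M)=\Hom_R(\ker\mu,M)$. Any $\theta$ in this module extends to the derivation $r\mapsto\theta(r-\mu(r)\otimes1)$ of $R$. This derivation kills $(\a^e)^2$, so it extends to $\wh{R}$. Its restriction to $\ker(\wh{R}\to A)$ is an $\wh{R}$-linear extension of $\theta$.
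\end{proof}

\subsection{Failure of the ordinary comparison}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take the ring $A$ of Section \ref{sec:example}. Its ring-theoretic properties are in Proposition \ref{prop:ring}, and (1) follows from Proposition \ref{prop:tower}.

(2) The ring $S=R\otimes_AL=A\otimes_{\k}L$ is a localization of $A$, and $L$ is its quotient by the regular sequence $t_1,t_2$. Since $R$ is flat over $A$, we have $A\Lt_RS\cong L$. Hence
\[
\Ext^2_R(A,L)\cong\Ext^2_S(L,L)\cong L.
\]

The functor $\varprojlim^1$ is right exact on towers. So by Proposition \ref{prop:tower}, $\Theta$ surjects onto
\[
\Pi={\varprojlim}^1G_n=\Big(\prod_iE_i\Big)\Big/\Big(\bigoplus_iE_i\Big),
\]
on which $R$ acts through $D$. A nonzero element of $D$ acts bijectively on all but finitely many $E_i$, so $\Pi$ is an $L$-vector space. Sequences with disjoint infinite supports are linearly independent in $\Pi$, so its dimension is infinite. By Proposition \ref{prop:obstruction}, $\ker\rho^2_L$ contains $\Hom_L(\Pi,L)$.

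(3) Let $Y$ be the cone of $A\Lt_RA\to A\Lt_{\wh{R}}A$, where $\wh{R}=A\wh{\otimes}_{\k}A$. The maps $\rho^n_M$ are all bijective exactly when $\RHom_A(Y,M)=0$. Suppose that this holds for $M=A$. It then holds for $M=D$, which has a finite free resolution over $A$. So $\RHom_D(Y\Lt_AD,D)=0$.

As $D$ is a principal ideal domain, each homology module $N$ of $Y\Lt_AD$ satisfies $\RHom_D(N,D)=0$. Then $\RHom_D(N,D/\pi_iD)=0$ for all $i$, so $N$ is an $L$-vector space. But $\Ext^1_D(L,D)\cong(\prod_iV_i)/D$ is nonzero, so $N=0$. Thus $Y\Lt_AD=0$ and $\RHom_A(Y,L)=0$, contradicting (2).
\end{proof}

\begin{rem}
For $V=\mathbb{Z}$ the ring $A$ is excellent. Indeed, $D$ is a Dedekind domain of characteristic zero, and by a theorem of Gabber \cite{KS} an $\a$-adically complete noetherian ring is quasi-excellent if its quotient by $\a$ is.

Also, by (F4), $\Theta\neq0$ is the kernel of $\HH^0(A\wh{\otimes}^{\mrm{L}}_{\k}A)\to A\wh{\otimes}_{\k}A$. So the derived and the classical fibre products of two flat, regular, affine formal schemes can differ; compare \cite[Corollary 2.9]{Sh1}.
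\end{rem}

\subsection{The dimension of the base}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Since $\k$ is excellent, (1) implies (2) by Theorem \ref{thm:wpr}. By Corollary \ref{cor:ordinary}, (2) implies (3). Assuming $\dim\k\ge3$, we show that (3) fails.

We may invert an element of $\k$, since a flat algebra over a localization is flat over $\k$ and has the same enveloping algebra. In the arithmetic case we may thus assume that $\k$ is a domain of dimension at least three. In all cases $\k$ now contains a polynomial ring $\k_0=V[x_1,x_2]$ as in Section \ref{sec:example}, and is of finite type over it. By generic freeness we may further assume that $\k$ is a nonzero free module over $\k_0[1/f]$, for some nonzero $f\in\k_0$.

Let $A_0$ be the $\k_0$-algebra of Section \ref{sec:example}, and keep the notation $D$, $E_i$, $U_n$, $G_n$ for it. Let $A$ be the $(t_1,t_2)$-adic completion of the noetherian ring $A_0\otimes_{\k_0}\k$, and put $\a=(t_1,t_2)A$. Then $A$ is noetherian, flat over $\k$ and flat over $A_0$, and $A/\a=D\otimes_{\k_0}\k$. By flat base change, the first Koszul homology tower of $A\otimes_{\k}A$ is
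\[
\Tor_1^{\k}\big(A/(t_1^n,t_2^n),A/(t_1^n,t_2^n)\big)\cong U_n\otimes_{\k_0}\k .
\]
It surjects onto the tower $G_n\otimes_{\k_0}\k$, on which $A\otimes_{\k}A$ acts through $A/\a$. The module $\Theta$ of Proposition \ref{prop:obstruction} therefore surjects onto the $A/\a$-module
\[
M=\Big(\prod_iE_i\otimes_{\k_0}\k\Big)\Big/\Big(\bigoplus_iE_i\otimes_{\k_0}\k\Big).
\]
We have $E_i\otimes_{\k_0}\k\ne0$ whenever $f(\xi_i)$ is a unit, which is the case for all but finitely many $i$. So $M\ne0$, and $\ker\rho^2_M\neq0$ by Proposition \ref{prop:obstruction}. As $M$ is killed by $\a$, it is $\a$-adically complete, and (3) fails.
\end{proof}

\end{document}
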